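# Pressure-robust, divergence-free cut finite elements of arbitrary order on Lipschitz domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Divergence-free cut finite element methods lose pressure robustness when the velocity boundary condition is imposed on an unfitted boundary. We remove this defect. Our method uses standard Raviart–Thomas spaces and one scalar multiplier per boundary patch. It recovers the rest of the boundary pressure from line integrals of the momentum equation. On every bounded Lipschitz domain, in every dimension and at every order, the discrete velocity is pointwise divergence-free and exactly invariant under gradient forces. We prove optimal, pressure-independent error estimates for Darcy, Brinkman and Stokes flow, uniformly in the cut and in the coefficients. For the time-dependent Navier–Stokes equations we prove order $k+\frac12$ when $\nu\le h$, with constants independent of pressure and viscosity. For two-fluid Stokes flow we prove an optimal estimate independent of the pressure and of the viscosity ratio.

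## 1. Introduction

On a fitted mesh, $H(\operatorname{div})$-conforming elements for incompressible flow have two main advantages. The velocity is pointwise divergence-free. It is also *pressure-robust*: adding a gradient to the force does not change it. Without the second property, the velocity error contains the pressure approximation error divided by the viscosity [2].

Frachon, Hansbo, Nilsson and Zahedi [1] showed how to keep the first property when an interface cuts the mesh. They named unfitted outer boundaries as the next goal. There the second property meets an obstruction.

Suppose the velocity solves $A_h(u_h,v)=(f,v)$ for all $v$ in a space of piecewise polynomials. If $u_h=0$ for every gradient $f$, then every test function satisfies $\operatorname{div}v=0$, and $v\cdot n=0$ on the true boundary $\Gamma$. In two dimensions, the polynomial stream function of $v$ is then constant along arcs of $\Gamma$. If $\Gamma$ contains no algebraic arc, $v$ vanishes on every element whose interior meets $\Gamma$.

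### Best previous results

* **Darcy flow.** Lehrenfeld, van Beeck and Voulis [3] analyse pressure boundary conditions. Frachon, Nilsson and Zahedi [4] analyse flux conditions at lowest order. Badia et al. [5] treat flux conditions at any order under elliptic regularity. Their pressure-robust estimate is restricted to pure pressure conditions.
* **Stokes flow.** The velocity of Liu, Neilan and Olshanskii [6] is divergence-free outside a boundary strip. Burman, Hansbo and Larson [7] obtain this up to the boundary at low order. Frachon, Nilsson and Zahedi [8] obtain it with $H(\operatorname{div})$ elements, without error analysis. Neilan, Olshanskii and von Wahl [9] give a high-order theory on smooth planar domains, including geometry error. These methods reduce the influence of the pressure but do not eliminate it. Pressure robustness is observed numerically for an $H(\operatorname{curl})$ formulation in [10].
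* **Two fluids.** Estimates robust in the viscosity ratio are proved in [11]. Pressure robustness is proved in [12] for a lowest-order nonconforming immersed element.
* **Navier–Stokes flow.** On fitted meshes, pressure- and viscosity-independent estimates are known of order $k$ [13] and $k+\frac12$ [14, 15].

### What is new

To my knowledge, this is the first divergence-free cut finite element method that is exactly pressure-robust with velocity conditions on an unfitted boundary.

* Theorem 1 gives optimal estimates and conditioning over the whole Darcy–Stokes range.
* Theorem 2 covers nonsmooth Stokes solutions and the $L^2$ error.
* Theorem 3 gives the order $k+\frac12$ Navier–Stokes estimate on cut meshes.
* Theorem 4 treats unfitted interfaces.

Nothing is assumed about how the boundary cuts the mesh, or about the shape of the union of active elements.

The idea is that $\nabla p=f+\nu\Delta u$ determines the boundary pressure on a small patch up to one constant. We keep that constant as a multiplier and substitute a line integral for the rest. This amounts to testing the equation with a field that is exactly solenoidal and exactly tangential (Lemma 6). The other main ingredient is a local commuting interpolant that preserves the flux through every patch (Proposition 8).

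Modifying the test function in the load is Linke's idea [16]. The line integral is the regularised Poincaré operator of [17]. Line integrals are used to transfer boundary data in [18], and coarse boundary multipliers appear in [19]. We also use the ghost penalty [20], its mixed form from [1], and the $H(\operatorname{div})$ interior penalty method [21].

## 2. The method and the main theorems

### 2.1 Geometry

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded connected Lipschitz domain with boundary $\Gamma$. Thus there are $r_0>0$ and $L\ge1$ such that each $x\in\Gamma$ has a *chart*. This consists of a unit vector $\xi$ and an $L$-Lipschitz *height* $\tau$ with
$$\tau(y+t\xi)=\tau(y)+t,\qquad \Omega\cap B(x,r_0)=\{\tau>0\}\cap B(x,r_0).$$

Take a conforming, shape-regular, quasi-uniform simplicial mesh of a fixed neighbourhood of $\overline\Omega$. Its elements are closed, and $h$ is their largest diameter. An element is *active* if it meets $\Omega$ and *interior* if it lies in $\Omega$. The remaining active elements are *cut*. The union of the active elements is $\Omega_h$.

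Choose points $x_1,\dots,x_J\in\Gamma$ and put $U_j=B(x_j,Nh)$, with $N$ fixed. Choose also the following.

* **(A1)** A measurable partition of $\Gamma$ into patches $\Gamma_j$ with $\Gamma\cap\overline B(x_j,(L+1)h)\subset\Gamma_j\subset U_j$.
* **(A2)** Non-overlapping unions of active elements $M_j\subset U_j$, called macro-elements. Each contains an interior element $T_j$, and together they contain all cut elements.
* **(A3)** Balls $B_j\subset U_j$ of radius $h$ such that $x+t(y-x)\in\Omega$ for all $x\in\Gamma_j$, $y\in B_j$ and $0<t\le1$.

Lemma 5 constructs these for every domain and every sufficiently fine mesh.

Throughout, $h\le h_0\le1$. The threshold $h_0$ and the constants in $\lesssim$ depend only on $\Omega$ and its meshed neighbourhood, the mesh regularity, $N$, the degree $k$ and the penalty $\gamma$ below. Unlabelled norms and inner products are those of $L^2(\Omega)$. Derivatives are taken elementwise.

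Let $\Sigma$ be the part of the mesh skeleton inside $\Omega$, and let $S=\Sigma\cup\Gamma$. On $\Sigma$ the normal $n$ points from the minus side to the plus side, $[v]=v^--v^+$, and $\{v\}$ is the average. On $\Gamma$ the normal is outward, and $[v]=\{v\}$ is the trace from inside $\Omega$.

We write $\tilde u$ for the Stein extension of $u$. It is bounded from $W^{r,p}(\Omega)$ to $W^{r,p}(\mathbb R^d)$ for all integers $r\ge0$ and $1\le p\le\infty$ [22].

### 2.2 Spaces and forms

On the active mesh, let $V_h$ be the Raviart–Thomas space $RT_k$ and $Q_h$ the space of discontinuous polynomials of degree $k$. Let $Q_h^0\subset Q_h$ consist of the functions with $\int_\Omega q=0$. Define
$$\Phi_j(v)=\int_{\Gamma_j}v\cdot n,\qquad Z_h=\{v\in V_h:\operatorname{div}v=0,\ \Phi(v)=0\}.$$

Let $P_jv$ be the componentwise $L^2(M_j)$-projection of $v$ onto polynomials of degree $k$, viewed as a polynomial on $\mathbb R^d$. Put
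$$s(u,v)=\sum_j(u-P_ju,v-P_jv)_{M_j},\qquad (u,v)_h=(u,v)+s(u,v).$$

The new terms use the averaged line integral
$$K_jf(x)=\frac1{|B_j|}\int_{B_j}\int_0^1 f\big(x+t(y-x)\big)\cdot(x-y)\,dt\,dy,\qquad x\in\Gamma_j .$$
For a family of vector fields $f=(f_j)$, set
$$\ell(f,v)=\sum_j\int_{\Gamma_j}(K_jf_j)\,v\cdot n,\qquad \|f\|_*^2=\sum_j\|f_j\|^2_{U_j\cap\Omega}.$$
A single function is read as a constant family. The symbol $Pv$ denotes the family $(P_jv)$, and $\Delta Pv$ and $Pw\cdot\nabla Pv$ are read in the same way. Define
$$
\begin{aligned}
m(u,v)&=(u,v)_h+\gamma h\,(u\cdot n,v\cdot n)_\Gamma-\ell(Pu,v)-\ell(Pv,u),\\
a(u,v)&=(\nabla u,\nabla v)-(\{\partial_nu\},[v])_S-(\{\partial_nv\},[u])_S+\gamma h^{-1}([u],[v])_S\\
&\quad+h^{-2}s(u,v)+\ell(\Delta Pu,v)+\ell(\Delta Pv,u),\\
b(v;q,\mu)&=-(\operatorname{div}v,q)_h+\mu\cdot\Phi(v).
\end{aligned}
$$
In these forms $K_j$ acts only on polynomials, where it has a closed formula. We use the norms
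$$
\begin{aligned}
\|v\|_m^2&=\|v\|_{\Omega_h}^2+h^2\|\nabla v\|_{\Omega_h}^2,\\
\|v\|_a^2&=\|\nabla v\|_{\Omega_h}^2+h^2\|\nabla^2v\|_{\Omega_h}^2+h^{-1}\|[v]\|_S^2+h^{-2}s(v,v),\\
\|(q,\mu)\|_b^2&=\|q\|_{\Omega_h}^2+h^d|\mu|^2 .
\end{aligned}
$$
Fix $\gamma\ge\gamma_0$, where $\gamma_0$ is the constant of Lemma 9. It is independent of $h$ and of the cut.

### 2.3 Darcy, Brinkman and Stokes flow

Let $\sigma,\nu\ge0$ with $\sigma+\nu>0$, and let $f\in L^2(\Omega)^d$. Consider
$$\sigma u-\nu\Delta u+\nabla p=f,\qquad \operatorname{div}u=0,\qquad \int_\Omega p=0 .$$
If $\nu>0$, impose $u=0$ on $\Gamma$ and take $k\ge1$. If $\nu=0$, impose $u\cdot n=0$ and take $k\ge0$.

The method is the following symmetric system. Find $(u_h,p_h,\lambda)\in V_h\times Q_h^0\times\mathbb R^J$ such that, for all $(v,q,\mu)$ in the same space,
$$
\begin{aligned}
\sigma m(u_h,v)+\nu a(u_h,v)+b(v;p_h,\lambda)&=(f,v)-\ell(f,v),\\
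b(u_h;q,\mu)&=0.
\end{aligned}\tag{1}
$$
Put $\|v\|_E^2=\sigma\|v\|_m^2+\nu\|v\|_a^2$. As in [5], define $\pi_h:L^2(\Omega)\to Q_h$ by $(\pi_hg,q)_h=(g,q)$ for all $q\in Q_h$.

**Theorem 1.**

(a) *System (1) has a unique solution, and $u_h\in Z_h$. Replacing $f$ by $f+\nabla\varphi$, for any $\varphi\in H^1(\Omega)$, does not change $u_h$.*

(b) *Let $u\in H^r(\Omega)^d$ for an integer $1\le r\le k+1$, with $r\ge2$ if $\nu>0$. Then*
$$\|\tilde u-u_h\|_E+(\sigma+\nu)^{-1/2}\|p_h-\pi_hp\|_{\Omega_h}\lesssim\big(\sigma^{1/2}h^r+\nu^{1/2}h^{r-1}\big)\|u\|_{H^r}.$$
*Moreover, $\|p-\pi_hp\|\lesssim h^t\|p\|_{H^t}$ for integers $0\le t\le k+1$.*

(c) *Normalise $\sigma+\nu=1$. In the norm $(\|v\|_{\Omega_h}^2+\|(q,\mu)\|_b^2)^{1/2}$, the condition number of (1) is $\lesssim h^{-1}+\nu h^{-2}$.*

The norm in (c) is equivalent to $h^{d/2}$ times the Euclidean norm of the coefficients in the usual bases, normalised in $L^\infty$.

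On Lipschitz domains, Stokes solutions need not lie in $H^2$. Let
$$\mathcal H=\{w\in L^2(\Omega)^d:(w,\nabla\varphi)=0\text{ for all }\varphi\in H^1(\Omega)\}$$
be the space of solenoidal fields with zero normal trace. Let $\mathbb P$ be the orthogonal projection onto it. When $\sigma=0$, the field $\mathcal Au=\nu^{-1}\mathbb Pf$ is the Stokes operator applied to $u$, so it depends on $u$ alone.

**Theorem 2.** *Let $\sigma=0$.*

(a) *If $u\in H^{1+\theta}(\Omega)^d$ with $0\le\theta\le1$, then*
$$\|\nabla(u-u_h)\|\lesssim h^\theta\|u\|_{H^{1+\theta}}+h\|\mathcal Au\|.$$

(b) *If the Stokes problem on $\Omega$ is $H^2\times H^1$-regular, then $\|u-u_h\|\lesssim h^r\|u\|_{H^r}$ for integers $2\le r\le k+1$.*

### 2.4 Navier–Stokes flow

Let $\nu>0$, $k\ge1$ and $f\in L^2(0,t_*;L^2(\Omega)^d)$. Consider
$$\partial_tu-\nu\Delta u+u\cdot\nabla u+\nabla p=f,\qquad \operatorname{div}u=0,\qquad u|_\Gamma=0.$$
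Define
$$
\begin{aligned}
c_0(w;u,v)&=(w\cdot\nabla u,v)-((w\cdot n)[u],\{v\})_\Sigma+\tfrac12(|w\cdot n|[u],[v])_\Sigma-\tfrac12((w\cdot n)u,v)_\Gamma,\\
c(w;u,v)&=c_0(w;u,v)-\ell(Pw\cdot\nabla Pu,v)+\ell(Pw\cdot\nabla Pv,u).
\end{aligned}
$$
Find $u_h(t)\in Z_h$ such that, for all $v\in Z_h$,
$$
\begin{aligned}
m(\partial_tu_h,v)+\nu a(u_h,v)+c(u_h;u_h,v)&=(f,v)-\ell(f,v),\\
m(u_h(0),v)&=(u(0),v)-\ell(u(0),v).
\end{aligned}\tag{2}
$$

**Theorem 3.** *System (2) has a unique solution on $[0,t_*]$, and gradient forces do not change it. Let $2\le r\le k+1$ be an integer. Suppose that $u\in H^1(0,t_*;H^r)$ and that $\Lambda(t)=\|u(t)\|_{W^{1,\infty}}$ is integrable. Then*
$$\sup_t\|u-u_h\|^2+\nu\int_0^{t_*}\|\tilde u-u_h\|_a^2\le C\exp\Big(C\int_0^{t_*}(1+\Lambda)\Big)\,(\nu+h)\,h^{2r-2}\,\mathcal M,$$
*where $\mathcal M=\sup_t\|u\|_{H^r}^2+\int_0^{t_*}\|\partial_tu\|_{H^r}^2$. The constant $C$ is independent of $\nu$, $p$, $t_*$, $h$ and the cut.*

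## 3. Preliminaries

**Lemma 5.** *For small $h$, (A1)–(A3) can be satisfied with $N$ depending only on $L$.*

*Proof.* Put $\kappa=4L+3$. Take a maximal set of points $x_j\in\Gamma$ at mutual distance at least $\kappa h$. Let $\Gamma_j$ be their Voronoi cells in $\Gamma$, with ties broken by index. Then
$$\Gamma\cap B(x_j,\kappa h/2)\subset\Gamma_j\subset B(x_j,\kappa h),$$
which gives (A1).

Let $(\xi_j,\tau_j)$ be the chart at $x_j$, and let $T_j$ be an element containing $x_j+2Lh\xi_j$. Since $\tau_j\ge Lh$ on $T_j$, this element is interior. The $T_j$ are distinct because $2(2L+1)<\kappa$. Every cut element meets some $\Gamma_j$. Assign it to one such $M_j$, and put $T_j$ in $M_j$. This gives (A2).

Let $B_j$ have centre $x_j+(L(\kappa+1)+1)h\xi_j$. For $x\in\Gamma_j$ and $y\in B_j$, the vector $y-x$ differs from $(L(\kappa+1)+1)h\xi_j$ by at most $(\kappa+1)h$. Hence $\tau_j(x+t(y-x))\ge th$, which gives (A3). ∎

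By (A1) the points $x_j$ are $h$-separated. So for each fixed $C$ the balls $B(x_j,Ch)$ have bounded overlap. We use this whenever we sum over $j$.

**Integration by parts.** Let $\Gamma_T$ be the set of $x\in\Gamma$ such that $x-tn(x)\in T$ for small $t>0$. Up to null sets, the $\Gamma_T$ with $T$ cut partition $\Gamma$. The set $T\cap\Omega$ has finite perimeter, and its reduced boundary is $(\partial T\cap\Omega)\cup\Gamma_T$ up to a null set [23, Theorem 16.3]. So the divergence theorem holds on $T\cap\Omega$ for $H^1(T)$ fields, whatever the cut.

**Traces.** We have $|\Gamma\cap B(x,t)|\lesssim t^{d-1}$ and
$$h\|v\|_{\partial T}^2+h\|v\|_{\Gamma\cap T}^2\lesssim\|v\|_T^2+h^2\|\nabla v\|_T^2.\tag{3}$$
For the second term, extend $v$ from $T$ to $\mathbb R^d$ with scaled $H^1$ bounds and use $\|v\|_\Gamma^2\lesssim\|v\|\,\|v\|_{H^1(\Omega)}$. In particular $h^{1/2}\|v\|_S\lesssim\|v\|_m$ for the trace from either side. On $V_h$, inverse estimates give $h\|v\|_a\lesssim\|v\|_m\simeq\|v\|_{\Omega_h}$.

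**Ghost penalty.** The $L^2$ norms of a polynomial of degree $k$ on $T_j$, $M_j$ and $U_j$ are equivalent. Hence
$$\|P_jv\|_{U_j}\lesssim\|v\|_{M_j}\lesssim\|v\|_{T_j}+\|v-P_jv\|_{M_j},\tag{4}$$
and $(v,v)_h\simeq\|v\|_{\Omega_h}^2$. The Bramble–Hilbert lemma on $U_j$ gives
$$|w-P_jw|_{H^i(U_j)}\lesssim h^{r-i}|w|_{H^r(U_j)},\qquad 0\le i\le r\le k+1.\tag{5}$$
Apply (4) to $v$ minus its mean on $T_j$, and use the Poincaré and inverse inequalities. This gives
$$h\|\nabla^2P_jv\|_{U_j}\lesssim\|\nabla v\|_{T_j}+h^{-1}\|v-P_jv\|_{M_j}.\tag{6}$$
For $v\in V_h$, the same argument bounds $\|\nabla v\|_{M_j}$ by the right side of (6).

**The projection $\pi_h$.** On elements outside the macro-elements, $\pi_h$ is the $L^2$-projection. On $M_j$ it depends only on $g|_{M_j\cap\Omega}$ and reproduces polynomials of degree $k$. Testing with $1_{M_j}\pi_hg$ and with $1_{M_j}$ gives
$$\|\pi_hg\|_{M_j}\lesssim\|g\|_{M_j\cap\Omega},\qquad\int_{M_j\cap\Omega}\pi_hg=\int_{M_j\cap\Omega}g.\tag{7}$$
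Together with (5), this proves the bound on $p-\pi_hp$ in Theorem 1(b).

## 4. An exactly tangential reconstruction

**Lemma 6.** *We have $\|K_jf\|_{\Gamma_j}\lesssim h^{1/2}\|f\|_{U_j\cap\Omega}$, and therefore*
$$|\ell(f,v)|\lesssim h^{1/2}\|f\|_*\|v\cdot n\|_\Gamma.\tag{8}$$
*For piecewise $H^1$ fields $v$, define $Rv\in L^2(\Omega)^d$ by*
$$(f,Rv)=(f,v)-\ell(f,v)\qquad\text{for all }f\in L^2(\Omega)^d.$$
*Then $\|Rv-v\|\lesssim h^{1/2}\|v\cdot n\|_\Gamma$. For $v\in V_h$ and $\varphi\in H^1(\Omega)$,*
$$(\nabla\varphi,Rv)=b(v;\pi_h\varphi,\bar\varphi),\tag{9}$$
*where $\bar\varphi_j$ is the mean of $\varphi$ on $B_j$. In particular $RZ_h\subset\mathcal H$.*

*Proof.* The ball $B_{x,t}=x+t(B_j-x)$ has radius $th$ and lies in $U_j\cap\Omega\cap B(x,2Nth)$. By Cauchy–Schwarz,
$$|K_jf(x)|\lesssim h\int_0^1\Big((th)^{-d}\int_{B_{x,t}}|f|^2\Big)^{1/2}dt.$$
For fixed $z$, the set of $x\in\Gamma_j$ with $z\in B_{x,t}$ has measure $\lesssim(th)^{d-1}$. Minkowski's inequality and Fubini's theorem give
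$$\|K_jf\|_{\Gamma_j}\lesssim h\int_0^1(th)^{-1/2}dt\;\|f\|_{U_j\cap\Omega}=2h^{1/2}\|f\|_{U_j\cap\Omega}.$$
This proves (8) and the bound on $Rv-v$.

For smooth $\varphi$, the fundamental theorem of calculus gives
$$K_j\nabla\varphi=\varphi-\bar\varphi_j\quad\text{on }\Gamma_j.\tag{10}$$
By density this holds for all $\varphi\in H^1(\Omega)$. For $v\in V_h$ it follows that
$$(\nabla\varphi,Rv)=-(\varphi,\operatorname{div}v)+\int_\Gamma\varphi\,v\cdot n-\sum_j\int_{\Gamma_j}(\varphi-\bar\varphi_j)\,v\cdot n=-(\varphi,\operatorname{div}v)+\bar\varphi\cdot\Phi(v).$$
Since $\operatorname{div}v\in Q_h$, this is (9). ∎

## 5. A commuting interpolant that preserves boundary fluxes

We must show that the constraints defining $Z_h$ cost no accuracy. We first solve for a prescribed divergence and prescribed fluxes locally.

**Lemma 7.** *Fix $j$. Let $q\in Q_h$ vanish outside $M_j$. Let $\mu\in\mathbb R^J$ satisfy $\mu_i=0$ unless $U_i$ meets $U_j$. Assume $\int_\Omega q=\sum_i\mu_i$. Then there is $\zeta\in V_h$, linear in $(q,\mu)$ and supported in $B(x_j,Ch)$, with*
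$$\operatorname{div}\zeta=q,\qquad\Phi(\zeta)=\mu,\qquad\|\zeta\|_{\Omega_h}\lesssim h\|q\|_{M_j}+h^{1-d/2}|\mu|.$$

*Proof.* Write $\chi_T=1_T/|T|$, and let $\mathbf e_i$ be the unit vectors of $\mathbb R^J$.

The background elements containing a given point are connected through facets. Hence so are the $O(1)$ elements that meet a given path of length $O(h)$. Join two of these, $T$ and $T'$, by a chain of distinct elements meeting the path, in which consecutive elements share a facet.

Let $z$ be the $RT_0$ field with unit flux along the chain through these shared facets, and zero flux through all other facets. Then
$$\operatorname{div}z=\chi_T-\chi_{T'},\qquad\|z\|_{L^2}\lesssim h^{1-d/2}.$$
We call its restriction to the active mesh a *path flow* from $T$ to $T'$. It belongs to $V_h$.

*Step 1: a flow through a single patch.* Consider the segment $x_i+t\xi_i$, $|t|\le2L^2h$. Its endpoint $y_i$ of positive height lies in an interior element $T_i^+$. Its other endpoint lies in an inactive element. Let $z_i$ be a path flow along the segment from the first element to the second. On the active mesh, $\operatorname{div}z_i=\chi_{T_i^+}$.

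Suppose an element meets $\Gamma$ and meets the segment at parameter $t$. Then $|t|\le Lh$, so the element lies in $\overline B(x_i,(L+1)h)$. By (A1), $z_i$ vanishes on $\Gamma\setminus\Gamma_i$. The divergence theorem on $\Omega$ now gives $\Phi(z_i)=\mathbf e_i$.

*Step 2: moving flux between patches.* Let $|x_i-x_j|\lesssim h$. The balls of radius $2Lh$ about $y_i$ and $y_j$ lie in $\Omega$. So both points have height at least $2Lh$ in the chart at $x_j$.

Put $t=L|y_i-y_j|$. The polygonal path through
$$y_i,\quad y_i+t\xi_j,\quad y_j+t\xi_j,\quad y_j$$
stays at height at least $2Lh$, so it meets only interior elements. A path flow $z_{ij}$ along it from $T_i^+$ to $T_j^+$ therefore vanishes on $\Gamma$. The field $\omega_{ij}=z_i-z_j-z_{ij}$ satisfies
$$\operatorname{div}\omega_{ij}=0,\qquad\Phi(\omega_{ij})=\mathbf e_i-\mathbf e_j,\qquad\|\omega_{ij}\|_{\Omega_h}\lesssim h^{1-d/2}.$$

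*Step 3: the divergence.* Let $T\subset M_j$. The mean-free part of $q|_T$ is the divergence of an $RT_k(T)$ field with zero normal trace and norm $\lesssim h\|q\|_T$. On the active mesh, the remaining part $(\int_Tq)\chi_T$ is the divergence of $\int_Tq$ times a path flow from $T$ to a nearby inactive element.

Summing over $T$ gives $\zeta^0$, supported in $B(x_j,Ch)$, with $\operatorname{div}\zeta^0=q$ and $\|\zeta^0\|_{\Omega_h}\lesssim h\|q\|_{M_j}$. By (3), $|\Phi(\zeta^0)|\lesssim h^{d/2}\|q\|_{M_j}$.

The entries of $\mu-\Phi(\zeta^0)$ sum to zero, and they vanish unless $|x_i-x_j|\lesssim h$. Hence
$$\zeta=\zeta^0+\sum_i\big(\mu_i-\Phi_i(\zeta^0)\big)\,\omega_{ij}$$
has the required properties. ∎

Let $\Pi$ be the canonical Raviart–Thomas interpolant on the active mesh.

**Proposition 8.** *There is a linear map $I:H^1(\Omega)^d\to V_h$ with*
$$\operatorname{div}Iu=\pi_h\operatorname{div}u,\qquad\Phi(Iu)=\Phi(u).$$
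*It equals $\Pi u$ on elements at distance more than $Ch$ from $\Gamma$. The error $\eta=\tilde u-Iu$ satisfies*
$$
\begin{aligned}
\|\eta\|_m&\lesssim h^r\|u\|_{H^r}&&(1\le r\le k+1),\\
\|\eta\|_a&\lesssim h^{r-1}\|u\|_{H^r}&&(2\le r\le k+1),\\
\|\eta\|_{L^\infty(\Omega_h)}&\lesssim h\|u\|_{W^{1,\infty}}.
\end{aligned}
$$

*Proof.* Put $\eta^0=\tilde u-\Pi\tilde u$. The function $\pi_h\operatorname{div}u-\operatorname{div}\Pi\tilde u$ vanishes outside the macro-elements. Let $q^j$ be its part on $M_j$. With $n_j$ the outward normal of $M_j$, define
$$\mu^j=\sum_i\Big(\sum_{T\subset M_j}\int_{\Gamma_i\cap\Gamma_T}\eta^0\cdot n\Big)\mathbf e_i+\sum_{i\ne j}\Big(\int_{\Omega\cap\partial M_i\cap\partial M_j}\eta^0\cdot n_j\Big)\mathbf e_{\min(i,j)}.$$
The second sums cancel in pairs when we add over $j$. Thus $\sum_j\mu^j=\Phi(\eta^0)$.

Consider a facet of $\partial M_j$ that meets $\Omega$ and is not shared with another macro-element. It belongs to an interior element, so it lies entirely in $\Omega$, and $\eta^0$ has zero flux through it. The divergence theorem and (7) therefore give
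$$\sum_i\mu^j_i=\int_{M_j\cap\Omega}\operatorname{div}\eta^0=\int_\Omega q^j.$$
Let $\zeta^j$ be the field given by Lemma 7 for $(q^j,\mu^j)$, and set
$$Iu=\Pi\tilde u+\sum_j\zeta^j.$$
The two identities and the locality statement follow.

By (3), (7) and the standard estimates for $\Pi$,
$$\|\zeta^j\|_{\Omega_h}\lesssim h\|\nabla\tilde u\|_{M_j}.$$
The field $\zeta^j$ is a linear function of $\tilde u|_{M_j}$, and it vanishes when this restriction is a polynomial of degree $k$. By (5) and an inverse estimate,
$$\|\zeta^j\|_{\Omega_h}\lesssim h^r|\tilde u|_{H^r(U_j)},\qquad\|\zeta^j\|_{L^\infty}\lesssim h\|\nabla\tilde u\|_{L^\infty}.$$
The supports have bounded overlap. The error bounds follow from those for $\Pi$, inverse estimates and (3). ∎

In particular, if $u\in H^1(\Omega)^d\cap\mathcal H$, then $Iu\in Z_h$. Taking $r=1$ and using (3) and (5) also gives
$$\|\nabla Iu\|_{\Omega_h}+h^{-1}s(Iu,Iu)^{1/2}+h^{-1/2}\|[\eta]\|_S\lesssim\|u\|_{H^1}.\tag{11}$$

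## 6. The linear problems

### 6.1 Stability

**Lemma 9.** *The forms $m$ and $a$ are bounded in $\|\cdot\|_m$ and $\|\cdot\|_a$, on piecewise $H^1$ and piecewise $H^2$ fields respectively. There is $\gamma_0$ such that, for $\gamma\ge\gamma_0$ and $v\in V_h$,*
$$m(v,v)\gtrsim\|v\|_m^2,\qquad a(v,v)\gtrsim\|v\|_a^2,\qquad\|v\|_m\lesssim\|v\|_a.$$
*For $(q,\mu)\in Q_h^0\times\mathbb R^J$,*
$$\beta:=\sup_{0\ne v\in V_h}\frac{b(v;q,\mu)}{\|v\|_a}\gtrsim\|(q,\mu)\|_b.\tag{12}$$

*Proof.* Boundedness follows from (3), (4), (6) and (8).

For coercivity of $m$, put $X^2=(v,v)_h$ and $Y^2=h\|v\cdot n\|_\Gamma^2$. For $a$, put $X^2=\|\nabla v\|^2+h^{-2}s(v,v)$ and $Y^2=h^{-1}\|[v]\|_S^2$. In this second case, (6) and the sentence after it give
$$\|\nabla v\|_{\Omega_h}+h^{1/2}\|\{\partial_nv\}\|_S+h\|\Delta Pv\|_*\lesssim X.$$
In both cases the form is at least $X^2-CXY+\gamma Y^2$, with $C$ independent of $\gamma$. Also $X^2+Y^2$ controls the squared norm. This proves coercivity for large $\gamma$.

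Next choose a matrix field $\Psi$ with $\operatorname{div}\Psi=v$ in $\Omega$ and $\|\Psi\|_{H^1(\mathbb R^d)}\lesssim\|v\|$. A cut-off gradient of the Newton potential of $1_\Omega v$ will do. Then
$$\|v\|^2=-(\nabla v,\Psi)+(\Psi n,[v])_S\lesssim\|v\|_a\|v\|.$$
With (4), this gives $\|v\|_m\lesssim\|v\|_a$.

For (12), take $w\in H_0^1(\Omega)^d$ with $\operatorname{div}w=-q$ and $\|w\|_{H^1}\lesssim\|q\|$ [24, §III.3]. Then $b(Iw;q,\mu)=\|q\|^2$, and (11) gives $\|Iw\|_a\lesssim\|q\|$. Hence $\|q\|\lesssim\beta$.

Now put $g^j=(\mu_j-q)1_{M_j}$. Lemma 7 gives $\zeta^j$ with divergence $g^j$, flux vector $(\int_\Omega g^j)\mathbf e_j$, and $\|\zeta^j\|_{\Omega_h}\lesssim h\|g^j\|_{M_j}$. Their sum $\zeta$ satisfies
$$b(\zeta;q,\mu)=\sum_j(g^j,g^j)_h\gtrsim\sum_j\|g^j\|_{M_j}^2\gtrsim\|\zeta\|_a^2.$$
Thus $\sum_j\|q-\mu_j\|_{M_j}^2\lesssim\beta^2$. Finally, $h^{d/2}|\mu_j|\lesssim\|q-\mu_j\|_{T_j}+\|q\|_{T_j}$. These bounds control $\mu$, and then $q$ on every $M_j$. ∎

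### 6.2 Consistency

If $u\in H^1(\Omega)^d$ and $u\cdot n=0$, the definitions give
$$m(\tilde u,v)-(u,Rv)=\ell(u-P\tilde u,v)+s(\tilde u,v).$$
By (5), (8) and Proposition 8, for $v\in V_h$ and $1\le r\le k+1$,
$$|m(Iu,v)-(u,Rv)|\lesssim h^r\|u\|_{H^r}\|v\|_m.\tag{13}$$

For the viscous form, collect the terms containing the boundary value of $u$:
$$G(u,v)=-(\partial_nv,u)_\Gamma+\gamma h^{-1}(u,v)_\Gamma+\ell(\Delta Pv,u).$$
For any $u\in H^2(\Omega)^d$ and any piecewise $H^2$ field $v$, integration by parts gives
$$a(\tilde u,v)-G(u,v)+(\Delta u,Rv)=\rho(u,v),\tag{14}$$
where
$$\rho(u,v)=\ell(\Delta P\tilde u-\Delta u,v)+h^{-2}s(\tilde u,v).$$
By (5) and (8), $|\rho(u,v)|\lesssim h^{r-1}\|u\|_{H^r}\|v\|_a$ for $2\le r\le k+1$. Hence
$$|a(Iu,v)-G(u,v)+(\Delta u,Rv)|\lesssim h^{r-1}\|u\|_{H^r}\|v\|_a.\tag{15}$$
If $u=0$ on $\Gamma$, then $G(u,v)=0$.

### 6.3 Proof of Theorem 1

Write $A=\sigma m+\nu a$.

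(a) Lemma 9 gives unique solvability. The divergence theorem gives $b(v;1,(1,\dots,1))=0$ for all $v\in V_h$. So the second equation of (1) holds for every $q\in Q_h$, and $u_h\in Z_h$.

The velocity is determined by $A(u_h,v)=(f,Rv)$ for $v\in Z_h$. Since $Rv\in\mathcal H$, gradients do not contribute.

(b) The differential equation shows that $p\in H^1(\Omega)$. Put $e=u_h-Iu\in Z_h$. By (9), for all $v\in V_h$,
$$A(e,v)+b(v;p_h-\pi_hp,\lambda-\bar p)=(\sigma u-\nu\Delta u,Rv)-A(Iu,v).$$
By (13) and (15), the right side is bounded by
$$C\big(\sigma^{1/2}h^r+\nu^{1/2}h^{r-1}\big)\|u\|_{H^r}\|v\|_E.$$
Take $v=e$ and use Proposition 8 to obtain the velocity estimate. The pressure estimate follows from (12), because $\pi_hp\in Q_h^0$ and $\|v\|_E\lesssim(\sigma+\nu)^{1/2}\|v\|_a$.

(c) By inverse estimates and (3), the operator has norm $\lesssim h^{-1}+\nu h^{-2}$. In the norms $\|\cdot\|_E$ and $\|\cdot\|_b$, the continuity and coercivity constants of $A$ are uniform, and so is the inf-sup constant of $b$. The standard saddle-point bound for the inverse involves only these three constants. Since $\|v\|_{\Omega_h}\lesssim\|v\|_E$, the inverse is also uniformly bounded in the stated norm. ∎

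**Nonzero data.** Suppose $\operatorname{div}u=g$, with compatible boundary data $u_D$. Replace the zero in (1) by $-(g,q)+\mu\cdot\Phi(u_D)$, and add
$$\nu G(u_D,v)+\sigma\gamma h(u_D\cdot n,v\cdot n)_\Gamma-\sigma\ell(Pv,u_D)$$
to the load. Then $\operatorname{div}u_h=\pi_hg$ and $u_h-Iu\in Z_h$. The consistency errors are unchanged, so the same proof gives (b).

### 6.4 Proof of Theorem 2

(a) For fitted meshes, estimates of this kind appear in [25]. We first show that each $v\in Z_h$ has a solenoidal companion $Ev\in H_0^1(\Omega)^d$ with
$$\|\nabla Ev\|+h^{-1}\|Ev-Rv\|\lesssim\|v\|_a.\tag{16}$$

A point of $\Omega$ within $3h$ of $\Gamma$ is joined to $\Gamma$ by a segment of length $O(h)$, in the direction of one of finitely many charts. The segment crosses $O(1)$ facets. Along it, write $v$ as its boundary value, plus its jumps, plus the integral of its derivative. Squaring and integrating gives
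$$\|v\|^2_{\Omega\cap\{\operatorname{dist}(\cdot,\Gamma)\le3h\}}\lesssim h\|[v]\|_S^2+h^2\|\nabla v\|^2\lesssim h^2\|v\|_a^2.$$

Let $v_1$ be continuous and piecewise linear. Set it to zero at the vertices of cut elements, and to the average of the adjacent values of $v$ at all other vertices. Then $v_1\in H_0^1(\Omega)^d$, and
$$\|\nabla v_1\|+h^{-1}\|v-v_1\|\lesssim\|v\|_a.$$
On cut elements and their neighbours, this follows from the strip estimate and inverse estimates. Elsewhere it is the standard estimate for nodal averaging.

We use the following property of Bogovskii's operator on bounded Lipschitz domains [24, §III.3]. If $w\in H(\operatorname{div};\Omega)$ has zero normal trace, there is $z\in H_0^1(\Omega)^d$ with
$$\operatorname{div}z=\operatorname{div}w,\qquad\|\nabla z\|\lesssim\|\operatorname{div}w\|,\qquad\|z\|\lesssim\|w\|.$$
Apply it to $w=Rv-v_1$, for which $\operatorname{div}w=-\operatorname{div}v_1$ and $\|w\|\lesssim h\|v\|_a$. Then $Ev=v_1+z$ is solenoidal and satisfies (16).

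Now fix $e=u_h-Iu\in Z_h$. On all of $H^1(\Omega)^d$ define the linear functional
$$\Xi(w)=(\nabla w,\nabla Ee)-a(Iw,e)+G(w,e).$$
In $a(Iw,e)-G(w,e)$, the jumps and boundary values of $Iw$ occur only through $[Iw-\tilde w]$. So (6) and (11) give
$$|\Xi(w)|\lesssim\|w\|_{H^1}\|e\|_a.$$
For $w\in H^2$ we have $(\nabla w,\nabla Ee)=-(\Delta w,Ee)$. So (15) and (16) give
$$|\Xi(w)|\lesssim h\|w\|_{H^2}\|e\|_a.$$
Real interpolation yields $|\Xi(w)|\lesssim h^\theta\|w\|_{H^{1+\theta}}\|e\|_a$. In the same way, $\|\nabla(w-Iw)\|\lesssim h^\theta\|w\|_{H^{1+\theta}}$.

We have $\nu(\nabla u,\nabla Ee)=(f,Ee)$ and $Re-Ee\in\mathcal H$. Therefore
$$a(e,e)=\nu^{-1}(f,Re)-a(Iu,e)=(\mathcal Au,Re-Ee)+\Xi(u).$$
Coercivity and (16) prove (a).

(b) Put $\varepsilon=\tilde u-u_h$. Then $R\varepsilon=u-Ru_h\in\mathcal H$. Let $z$ be the Stokes velocity with unit viscosity and force $R\varepsilon$.

By (14), $a(\varepsilon,v)=\rho(u,v)$ for $v\in Z_h$. Applying (14) to $z$ gives
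$$\|R\varepsilon\|^2=-(\Delta z,R\varepsilon)=a(\tilde z-Iz,\varepsilon)+\rho(u,Iz)-\rho(z,\varepsilon).$$
Since $z=0$ on $\Gamma$, we have $\rho(u,Iz)=\rho(u,Iz-\tilde z)+h^{-2}s(\tilde u,\tilde z)$. Every term is therefore $\lesssim h^r\|u\|_{H^r}\|z\|_{H^2}$. Conclude with $\|z\|_{H^2}\lesssim\|R\varepsilon\|$ and $\|R\varepsilon-\varepsilon\|\lesssim h\|\varepsilon\|_a$. ∎

## 7. Proof of Theorem 3

For $w\in Z_h$, elementwise integration by parts gives
$$c_0(w;\eta,v)=-(\eta,w\cdot\nabla v)+((w\cdot n)\{\eta\},[v])_\Sigma+\tfrac12(|w\cdot n|[\eta],[v])_\Sigma+\tfrac12((w\cdot n)\eta,v)_\Gamma.\tag{17}$$
Take $\eta=v$ and add the definition of $c_0$. Since the $\ell$-terms of $c$ are skew-symmetric,
$$c(w;v,v)=\tfrac12\int_\Sigma|w\cdot n|\,|[v]|^2=:|v|_w^2.$$

System (2) is an ordinary differential equation with a locally Lipschitz nonlinearity. It satisfies the energy identity
$$\tfrac12\tfrac d{dt}m(u_h,u_h)+\nu a(u_h,u_h)+|u_h|_{u_h}^2=(f,Ru_h).$$
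So it has a unique solution on $[0,t_*]$. Gradient forces do not contribute, by Lemma 6.

**The error equation.** Put
$$w=Iu,\qquad\eta=\tilde u-w,\qquad e=u_h-w\in Z_h,\qquad\delta=u_h-\tilde u=e-\eta,\qquad\epsilon=h^r\|u\|_{H^r}.$$
Proposition 8 gives
$$\|\eta\|_m\lesssim\epsilon,\qquad\|\eta\|_{L^\infty}\lesssim h\Lambda,\qquad\|\delta\|_m\lesssim\|e\|_m+\epsilon.$$
The no-slip condition gives
$$|\tilde u|\lesssim h\Lambda\quad\text{within distance }Ch\text{ of }\Gamma.\tag{18}$$

Test the differential equation with $Re\in\mathcal H$, and test (2) with $e$. This gives
$$\tfrac12\tfrac d{dt}m(e,e)+\nu a(e,e)+|e|_{u_h}^2=\big[(\partial_tu,Re)-m(I\partial_tu,e)\big]-\nu\big[(\Delta u,Re)+a(w,e)\big]-X,$$
where $X=c(u_h;w,e)-(u\cdot\nabla u,Re)$. Since $c_0(u_h;\tilde u,e)=(u_h\cdot\nabla u,e)$,
$$X=(\delta\cdot\nabla u,e)-c_0(u_h;\eta,e)+\ell(u\cdot\nabla u-Pu_h\cdot\nabla Pw,e)+\ell(Pu_h\cdot\nabla Pe,w).$$
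We claim that
$$|X|\le\tfrac12|e|_{u_h}^2+C\Lambda\big(\|e\|_m^2+h^{-1}\epsilon^2\big).\tag{19}$$
The first term of $X$ is $\lesssim\Lambda\|\delta\|_m\|e\|_m$. We expand the second using (17).

**The volume term in (17).** Write $u_h=u+\delta$. An inverse estimate gives $|(\eta,\delta\cdot\nabla e)|\lesssim\Lambda\|\delta\|_m\|e\|_m$.

For $(\eta,u\cdot\nabla e)$, use (18) on elements within $Ch$ of $\Gamma$. On any other element, $\eta=u-\Pi u$ is orthogonal to polynomials of degree $k-1$. Also $e$ has degree at most $k$, being a solenoidal $RT_k$ field. So, as in [14, 15], we may subtract from $u$ its mean on the element, which leaves a function of size $\lesssim h\Lambda$. Altogether,
$$|(\eta,u\cdot\nabla e)|\lesssim\Lambda\epsilon\|e\|_m.$$

**The facet terms in (17).** These are bounded by $C|e|_{u_h}Y$, where
$$Y^2=\int_\Sigma|u_h\cdot n|\big(|\eta^-|^2+|\eta^+|^2\big)\lesssim\Lambda h^{-1}\epsilon^2+\Lambda\|\delta\|_m\epsilon.$$
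Here we used $u_h=u+\delta$, the trace inequality (3) and the $L^\infty$ bound on $\eta$.

**The boundary term in (17).** On $\Gamma$ we have $u_h=\delta$. So this term is
$$\lesssim h\Lambda\|\delta\|_\Gamma\|e\|_\Gamma\lesssim\Lambda\|\delta\|_m\|e\|_m.$$

**The third term of $X$.** By (18) and the $L^\infty$ bound on $\eta$, we have $|w|\lesssim h\Lambda$ on $M_j$. Hence $|\nabla P_jw|\lesssim\Lambda$ on $U_j$. Write
$$u\cdot\nabla u-P_ju_h\cdot\nabla P_jw=(u-P_j\tilde u-P_j\delta)\cdot\nabla P_jw+u\cdot\nabla(u-P_j\tilde u+P_j\eta).$$
By (4), (5) and (18), this family has $\|\cdot\|_*$-norm $\lesssim\Lambda(\epsilon+\|\delta\|_m)$. By (8), the third term is $\lesssim\Lambda(\epsilon+\|\delta\|_m)\|e\|_m$.

**The fourth term of $X$.** On $\Gamma$ we have $w=-\eta$. Split $P_ju_h=P_j\tilde u+P_j\delta$. Since $|P_j\tilde u|\lesssim h\Lambda$ on $U_j$, the first part contributes $\lesssim\Lambda\|e\|_m\epsilon$. For the second part, use
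$$\|P_j\delta\cdot\nabla P_je\|_{U_j}\lesssim h^{-1-d/2}\|\delta\|_{M_j}\|e\|_{M_j},\qquad h^{1/2}\|\eta\|_{\Gamma_j}\lesssim h^{1+d/2}\Lambda.$$
By the local bound in Lemma 6, it contributes $\lesssim\Lambda\|\delta\|_m\|e\|_m$.

Young's inequality now gives (19).

**Conclusion.** Combine (19) with (13), (15) and Lemma 9:
$$\tfrac d{dt}m(e,e)+\nu a(e,e)\le C(1+\Lambda)\,m(e,e)+Ch^{2r}\|\partial_tu\|_{H^r}^2+C(\nu+h\Lambda)h^{2r-2}\|u\|_{H^r}^2.$$
The initial condition and (13) give $\|e(0)\|_m\lesssim h^r\|u(0)\|_{H^r}$. Gronwall's inequality and Proposition 8 complete the proof. ∎

## 8. Two fluids

Let $\Omega_1,\Omega_2$ be disjoint bounded connected Lipschitz domains. Assume that the interface $\Gamma_I=\partial\Omega_1\cap\partial\Omega_2$ consists of whole components of both boundaries, as for a drop in a container. Number the fluids so that $0<\nu_1\le\nu_2$.

Put $Dv=\nabla v+\nabla v^{\mathsf T}$, and let $n_i$ be the outward normal of $\Omega_i$. Consider
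$$-\nu_i\operatorname{div}Du_i+\nabla p_i=f_i,\qquad\operatorname{div}u_i=0\quad\text{in }\Omega_i,$$
with $u_i=0$ on $\partial\Omega_i\setminus\Gamma_I$, and
$$u_1=u_2,\qquad\sum_i(\nu_iDu_i\,n_i-p_in_i)=g\quad\text{on }\Gamma_I.$$
The force $g\in L^2(\Gamma_I)^d$ may be surface tension.

Carry out the construction of Section 2 in each $\Omega_i$, with $k\ge1$. Use the same points and patches on $\Gamma_I$, as the proof of Lemma 5 allows.

For $v=(v_1,v_2)$, define $[v]_i=[v_i]$ on $S_i\setminus\Gamma_I$. On $\Gamma_I$ put
$$[v]_1=v_1-v_2,\qquad[v]_2=0.$$
This is the usual one-sided weighting for high contrast; compare [11]. Let $\mathcal Z_h$ consist of the discrete pairs for which $\operatorname{div}v_i=0$ and $[v]_i$ has zero flux through every patch of $\partial\Omega_i$. Define
$$
\begin{aligned}
a_i(u,v)={}&\tfrac12(Du_i,Dv_i)_{\Omega_i}-(\{Du_i\}n,[v]_i)_{S_i}-(\{Dv_i\}n,[u]_i)_{S_i}+\gamma h^{-1}([u]_i,[v]_i)_{S_i}\\
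&+h^{-2}s_i(u_i,v_i)+\ell_i(\operatorname{div}DPu_i,[v]_i)+\ell_i(\operatorname{div}DPv_i,[u]_i).
\end{aligned}
$$
Find $u_h\in\mathcal Z_h$ such that, for all $v\in\mathcal Z_h$,
$$\sum_i\nu_ia_i(u_h,v)=\sum_i\big((f_i,v_i)_{\Omega_i}-\ell_i(f_i,[v]_i)\big)+(g,v_2)_{\Gamma_I}.\tag{20}$$

**Theorem 4.** *For $\gamma$ above a fixed threshold, (20) has a unique solution. If $u_i\in H^r(\Omega_i)^d$ for an integer $2\le r\le k+1$, and $p_i\in H^1(\Omega_i)$, then*
$$\sum_i\nu_i\|D(u_i-u_{h,i})\|_{\Omega_i}^2\lesssim h^{2r-2}\sum_i\nu_i\|u_i\|_{H^r(\Omega_i)}^2.$$
*The constant and the threshold are independent of the viscosities, the pressures and the cut. If the forces are balanced by pressure alone, then $u_h=0$.*

*Proof.* Put
$$|v|_i^2=\|Dv_i\|_{\Omega_i}^2+h^{-1}\|[v]_i\|_{S_i}^2+h^{-2}s_i(v_i,v_i).$$
If $|v|_1=|v|_2=0$, then $v$ is a single rigid motion that vanishes on the outer boundary, so $v=0$.

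For discrete $v_i$, polynomial norm equivalence and inverse estimates give
$$\|Dv_i\|_{M_j}+h\|\operatorname{div}DP_jv_i\|_{U_j}\lesssim\|Dv_i\|_{T_j}+h^{-1}\|v_i-P_jv_i\|_{M_j}.$$
As in Lemma 9, it follows that $a_i(v,v)\gtrsim|v|_i^2$ for large $\gamma$. This proves unique solvability.

The function $v_i-[v]_i$ equals $v_2$ on $\Gamma_I$ and vanishes on the rest of $\partial\Omega_i$. So for $v\in\mathcal Z_h$, identity (10) gives
$$(\nabla p_i,v_i)_{\Omega_i}-\ell_i(\nabla p_i,[v]_i)=(p_in_i,v_2)_{\Gamma_I}.$$
These terms cancel the pressure part of $(g,v_2)_{\Gamma_I}$. In particular, the right side of (20) vanishes when $u=0$.

Integrating the viscous terms by parts shows that the right side of (20) equals
$$\sum_i\nu_i\Big(a_i(\tilde u,v)-\ell_i\big(\operatorname{div}D(P\tilde u_i-u_i),[v]_i\big)-h^{-2}s_i(\tilde u_i,v_i)\Big).$$
By (5) and (8), the last two terms in the bracket are $\lesssim h^{r-1}\|u_i\|_{H^r}|v|_i$.

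Both interpolants preserve the fluxes through the common patches. Hence $Iu=(I_1u_1,I_2u_2)\in\mathcal Z_h$. For $\eta=\tilde u-Iu$, Proposition 8 gives
$$|a_1(\eta,v)|\lesssim h^{r-1}\big(\|u_1\|_{H^r}+\|u_2\|_{H^r}\big)|v|_1,\qquad|a_2(\eta,v)|\lesssim h^{r-1}\|u_2\|_{H^r}|v|_2.$$
Take $v=u_h-Iu$, and use coercivity, $\nu_1\le\nu_2$ and the triangle inequality. ∎

## 9. Scope

The results assume a stationary geometry, a quasi-uniform mesh and exact integration. In particular, the geometry approximation error treated in [9] is not included. Theorem 3 is semi-discrete in time and, like its fitted counterparts, depends on norms of the exact velocity. No numerical experiments are reported.

## References

1. T. Frachon, P. Hansbo, E. Nilsson, S. Zahedi, *A divergence preserving cut finite element method for Darcy flow*, SIAM J. Sci. Comput. 46 (2024); arXiv:2205.12023.
2. V. John, A. Linke, C. Merdon, M. Neilan, L. Rebholz, *On the divergence constraint in mixed finite element methods for incompressible flows*, SIAM Rev. 59 (2017).
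3. C. Lehrenfeld, T. van Beeck, I. Voulis, *Analysis of divergence-preserving unfitted finite element methods for the mixed Poisson problem*, arXiv:2306.12722.
4. T. Frachon, E. Nilsson, S. Zahedi, *Stabilized Lagrange multipliers for Dirichlet boundary conditions in divergence preserving unfitted methods*, arXiv:2408.10089.
5. S. Badia, A. Boschman, A. F. Martín, E. Nilsson, R. Ruiz-Baier, S. Zahedi, *Divergence-free unfitted finite element discretisations for the Darcy problem*, arXiv:2603.26212.
6. H. Liu, M. Neilan, M. Olshanskii, *A CutFEM divergence-free discretization for the Stokes problem*, ESAIM M2AN 57 (2023).
7. E. Burman, P. Hansbo, M. G. Larson, *Cut finite element method for divergence-free approximation of incompressible flow: a Lagrange multiplier approach*, SIAM J. Numer. Anal. 62 (2024).
8. T. Frachon, E. Nilsson, S. Zahedi, *Divergence-free cut finite element methods for Stokes flow*, arXiv:2304.14230.
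9. M. Neilan, M. Olshanskii, H. von Wahl, *An unfitted divergence-free higher order finite element method for the Stokes problem*, arXiv:2512.12050.
10. D. A. Di Pietro, J. Droniou, E. Nilsson, *Ghost stabilisation for cut finite element exterior calculus*, arXiv:2510.14772.
11. E. Cáceres, J. Guzmán, M. Olshanskii, *New stability estimates for an unfitted finite element method for two-phase Stokes problem*, arXiv:1906.02779.
12. *A pressure-robust nonconforming immersed finite element method for Stokes interface problems*, arXiv:2608.07235.
13. P. W. Schroeder, C. Lehrenfeld, A. Linke, G. Lube, *Towards computable flows and robust estimates for inf-sup stable FEM applied to the time-dependent incompressible Navier–Stokes equations*, arXiv:1709.03063.
14. G. Barrenechea, E. Burman, J. Guzmán, *Well-posedness and H(div)-conforming finite element approximation of a linearised model for inviscid incompressible flow*, Math. Models Methods Appl. Sci. 30 (2020).
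15. Y. Han, Y. Hou, *Robust error analysis of H(div)-conforming DG method for the time-dependent incompressible Navier–Stokes equations*, J. Comput. Appl. Math. 390 (2021).
16. A. Linke, *On the role of the Helmholtz decomposition in mixed methods for incompressible flows and a new variational crime*, Comput. Methods Appl. Mech. Engrg. 268 (2014).
17. M. Costabel, A. McIntosh, *On Bogovskiĭ and regularized Poincaré integral operators for de Rham complexes on Lipschitz domains*, Math. Z. 265 (2010).
18. B. Cockburn, M. Solano, *Solving Dirichlet boundary-value problems on curved domains by extensions from subdomains*, SIAM J. Sci. Comput. 34 (2012).
19. V. Girault, R. Glowinski, *Error analysis of a fictitious domain method applied to a Dirichlet problem*, Japan J. Indust. Appl. Math. 12 (1995).
20. E. Burman, *Ghost penalty*, C. R. Math. 348 (2010).
21. B. Cockburn, G. Kanschat, D. Schötzau, *A note on discontinuous Galerkin divergence-free solutions of the Navier–Stokes equations*, J. Sci. Comput. 31 (2007).
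22. E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton, 1970, Chapter VI.
23. F. Maggi, *Sets of Finite Perimeter and Geometric Variational Problems*, Cambridge, 2012.
24. G. P. Galdi, *An Introduction to the Mathematical Theory of the Navier–Stokes Equations*, 2nd ed., Springer, 2011.
25. A. Linke, C. Merdon, M. Neilan, *Pressure-robustness in quasi-optimal a priori estimates for the Stokes problem*, Electron. Trans. Numer. Anal. 52 (2020).
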